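\documentclass[a4paper,12pt]{amsart}

\usepackage[cm]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\cHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
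\DeclareMathOperator{\Sym}{Sym}

\title[Fourier--Mukai partners of singular schemes]
{On Fourier--Mukai partners
of projective schemes
with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that reducedness, normality, and the dimension of the singular locus
are not derived invariants of projective schemes,
and construct a normal projective surface
with infinitely many Fourier--Mukai partners.
\end{abstract}

\maketitle

Let $X$ be a projective scheme over $\bC$
and $D^b(X)$ be the bounded derived category of coherent sheaves on $X$.
A \emph{Fourier--Mukai partner} of $X$ is a projective scheme $Y$
admitting a $\bC$-linear exact equivalence $D^b(X) \simeq D^b(Y)$.
A property is a \emph{derived invariant}
if it passes from a scheme to all its partners.
An equivalence preserves perfect complexes \cite{Bal11},
so regularity is a derived invariant.
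The Cohen--Macaulay and Gorenstein properties are treated
in \cite[Theorem 4.4]{HLS09}
under additional hypotheses on the partner.
The Gorenstein property \cite{GVL26},
the Krull dimension \cite{Lan26a},
and the local complete intersection property \cite{Lan26b}
are now known to be derived invariants without such hypotheses.
The following is the projective case of \cite[Question 1.1]{Lan26a}.

\begin{question} \label{qs:local}
Which invariants of the local rings of $X$
are shared by its Fourier--Mukai partners?
\end{question}

Singular partners are known to arise
from compactified Jacobians \cite{MRV19}
and from homological projective duality (see e.g.~\cite{Kon26}),
but to our knowledge it has remained open
whether a partner of a reduced scheme is reduced,
and whether a partner of a normal variety is normal.
Corollary \ref{cr:Serre} below settles Question \ref{qs:local}
for reducedness, normality, and each of Serre's conditions $(R_k)$
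in every dimension.

One can also ask how many partners there are.
A smooth projective surface has only finitely many \cite{BM01, Kaw02}.
Kawamata conjectured the same for smooth projective varieties of any dimension
\cite{Kaw02},
and Lesieutre found a counterexample in dimension three \cite{Les15}.
Theorem \ref{th:infinite} below shows that finiteness fails for surfaces
as soon as a single log canonical hypersurface singularity is allowed.

All our examples come from the following construction.
Let $V$ be a smooth quasi-projective variety of dimension $n+1$,
and $\varphi \colon E \to F$ be a morphism
of vector bundles of rank $r+1 \ge 2$ on $V$.
We write $\bP(E)$ for the bundle of lines in $E$,
and omit pull-backs of vector bundles from the notation.
Let
\begin{align}
  X \subset \bP(E), \qquad
  Y \subset \bP(F^\vee), \qquad
  Z \subset V
\end{align}
be the zero schemes of $\cO(-1) \to E \to F$,
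of $\cO(-1) \to F^\vee \to E^\vee$,
and of $\det \varphi$ respectively.
The fibers of the projections
$\pi_X \colon X \to Z$ and $\pi_Y \colon Y \to Z$
over a point $z$
are $\bP(\ker \varphi_z)$ and $\bP(\ker \varphi_z^\vee)$.
Both projections are isomorphisms over the open subscheme $Z^\circ \subset Z$
where $\varphi$ has rank exactly $r$.
If $\dim X = \dim Y = n$,
then $X$ and $Y$ are local complete intersections of pure dimension $n$,
and we call $Y$ the \emph{determinantal flop} of $X$.

The next lemma is essentially known.
The universal determinantal flop is a family of Atiyah flops when $r=1$
\cite{BO95},
and the tilting bundles used below are those of \cite{BLV10};
see also \cite{DS14, BBF16}.
The passage from an equivalence of smooth ambient spaces
to an equivalence of singular fibers
is the technique of \cite{QV09, Kuz11},
which is applied to degenerate K3 surfaces in \cite{LU21}.
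We give a proof since we need the statement
for non-reduced schemes and for blow-ups.

\begin{lemma} \label{lm:flop}
If $\dim X = \dim Y = n$, then one has
\begin{align}
  D^b(X) \simeq D^b(Y).
\end{align}
Moreover, for any closed point $z \in Z^\circ$,
regarded as a point of both $X$ and $Y$, one has
\begin{align}
  D^b(\Bl_z X) \simeq D^b(\Bl_z Y).
\end{align}
\end{lemma}

\begin{proof}
Consider the bundles $Q = E/\cO(-1)$ on $\bP(E)$
and $S = \ker(F \to \cO(1))$ on $\bP(F^\vee)$,
both of rank $r$, and set
\begin{align}
  T_X = \bigoplus_{a=0}^r \wedge^a Q, \qquad
  T_Y = \bigoplus_{a=0}^r \wedge^a S.
\end{align}
Over $Z^\circ$, the morphism $\varphi$ induces an isomorphism $Q \cong S$,
and hence an isomorphism $T_X \cong T_Y$.
Since $\wedge^a S \cong \wedge^{r-a} S^\vee \otimes \det S$,
the bundle $T_Y$ is the analogue of $T_X$ for the transpose $\varphi^\vee$,
up to tensoring with a line bundle.

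We begin with the universal case.
Let $\Vt$ be the total space of $\cHom(E,F)$,
and $\Xt$, $\Yt$, $\Zt$ be the schemes
associated with the tautological morphism on $\Vt$.
Then $\Xt$ is the total space of $Q^\vee \otimes F$ over $\bP(E)$,
and $\Yt$ is the total space of $E^\vee \otimes S$ over $\bP(F^\vee)$.
In particular, they are smooth of dimension $\dim \Vt - 1$.
The locus where the corank is $k$ has codimension $k^2$ in $\Vt$,
so its inverse images in $\Xt$ and $\Yt$ have codimension $k(k-1)$.
Hence the complements of $\Zt^\circ$ in $\Xt$ and $\Yt$
have codimension at least two,
and the isomorphism $T_X \cong T_Y$ over $\Zt^\circ$
identifies the direct images of $\cEnd(T_X)$ and $\cEnd(T_Y)$ on $\Vt$
as sheaves of algebras.
We write this sheaf of algebras as $\widetilde{\cA}$.

The higher direct images of $\cEnd(T_X)$ under $\Xt \to \Vt$ vanish.
Indeed, since $\Vt \to V$ is affine,
it suffices to check that
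\begin{align}
  \wedge^a Q^\vee \otimes \wedge^b Q \otimes \Sym^m(Q \otimes F^\vee)
\end{align}
has no higher cohomology on the fibers of $\bP(E) \to V$.
By the Pieri rule,
its restriction to a fiber is a direct sum of Schur functors $\Sigma^\nu Q$
with $\nu_1 \ge \cdots \ge \nu_r \ge -1$.
By Bott's theorem (see e.g.~\cite[Chapter 4]{Wey03}),
$\Sigma^\nu Q$ has cohomology only in degree zero if $\nu_r \ge 0$,
and is acyclic if $\nu_r = -1$.
The same argument applied to $\varphi^\vee$
gives the vanishing for $\cEnd(T_Y)$.

Now regard $\varphi$ as a section $V \to \Vt$,
which is a regular embedding of codimension $(r+1)^2$.
One has $X = \Xt \times_{\Vt} V$,
and the assumption $\dim X = n$ says that
$X$ has codimension $(r+1)^2$ in the smooth variety $\Xt$.
Local equations of $V$ therefore form a regular sequence on $\Xt$,
so that $\Xt$ and $V$ are Tor-independent over $\Vt$.
Base change \cite[Tag 08IB]{Stacks} gives
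\begin{align}
  L \varphi^* \widetilde{\cA} \cong R \pi_{X*} \cEnd(T_X).
\end{align}
The left-hand side has no cohomology in positive degrees,
and the right-hand side has none in negative degrees.
Hence both are sheaves,
and the natural algebra homomorphism
$\varphi^* \widetilde{\cA} \to \pi_{X*} \cEnd(T_X)$ is an isomorphism.
The same holds for $Y$.
We obtain an isomorphism
\begin{align} \label{eq:algebra}
  \cA := \pi_{X*} \cEnd(T_X) \cong \pi_{Y*} \cEnd(T_Y)
\end{align}
of $\cO_Z$-algebras,
which is induced by $T_X \cong T_Y$ over $Z^\circ$.

Both pairs $(\pi, T) = (\pi_X, T_X)$ and $(\pi_Y, T_Y)$
have the following properties,
where $\Dqc$ denotes the derived category
of complexes with quasi-coherent cohomology:
\begin{enumerate}
  \item[(a)] $R^i \pi_* \cEnd(T) = 0$ for $i > 0$.
  \item[(b)] For any open subset $U \subset Z$,
  an object $\cF \in \Dqc(\pi^{-1}(U))$
  vanishes (resp.~has bounded coherent cohomology)
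  if and only if $R \pi_* \cHom(T, \cF)$ does.
\end{enumerate}
We have just proved (a).
The `only if' part of (b) follows from the properness of $\pi$.
For the converse, write the projection as $p \colon \bP(E) \to V$.
Beilinson's resolution of the diagonal in $\bP(E) \times_V \bP(E)$
by the bundles $\wedge^a Q^\vee \boxtimes \cO(-a)$
expresses $\cF$, regarded as a complex on an open subset of $\bP(E)$,
as an iterated extension of the objects
\begin{align}
  p^* R p_* (\wedge^a Q^\vee \otimes \cF) \otimes \cO(-a)[a],
  \qquad 0 \le a \le r.
\end{align}
This proves (b) for $X$, and the case of $Y$ follows by transposition.

For an affine open subset $U \subset Z$,
properties (a) and (b) show that
$T_X$ is a compact generator of $\Dqc(\pi_X^{-1}(U))$
whose derived endomorphism algebra is $\cA(U)$.
By derived Morita theory \cite{Kel94, BVdB03},
the functor
\begin{align}
  R \pi_{X*} \cHom(T_X, -) \colon \Dqc(X) \to \Dqc(Z, \cA)
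\end{align}
to the derived category of right $\cA$-modules
is an equivalence over $U$.
This functor, its left adjoint
$\pi_X^{-1}(-) \otimes^L_{\pi_X^{-1} \cA} T_X$,
and the adjunction morphisms
all commute with restriction to open subsets of $Z$.
Hence it is an equivalence globally.
By (b), it identifies $D^b(X)$
with the full subcategory of objects with bounded coherent cohomology.
The same holds for $Y$ by \eqref{eq:algebra},
which proves the first assertion.

For the second assertion,
replace $X$, $Y$, $Z$ by their blow-ups at $z$,
and $T_X$, $T_Y$ by their pull-backs.
Nothing changes over $Z \setminus \{ z \}$.
Over the inverse image of $Z^\circ$,
both projections are isomorphisms and $T_X \cong T_Y$.
Hence the isomorphism \eqref{eq:algebra} extends to $\Bl_z Z$,
and properties (a) and (b), being local on the base, still hold.
The previous paragraph now applies verbatim.
\end{proof}

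The fibers of $\pi_X$ and $\pi_Y$ over any point are isomorphic,
but $X$ and $Y$ can have very different singularities along them.

\begin{theorem} \label{th:locus}
For any integers $r \ge 1$, $n \ge 2r-1$, and $d \ge 2$,
there exist connected projective local complete intersections
$X$ and $Y$ of dimension $n$
with $D^b(X) \simeq D^b(Y)$
satisfying the following:
\begin{enumerate}
  \item $X$ has exactly one singular point,
  where the embedding dimension is $n+r+1$.
  \item The singular locus of $Y$ is $\bP^r$.
  All singularities of $Y$ are hypersurface singularities,
  and the multiplicity at a general point of $\bP^r$ is $d$.
\end{enumerate}
If $n \ge 2$, then $X$ is a normal variety and $Y$ is integral.
\end{theorem}

\begin{proof}
Let $V = \bP^{n+1}$ with coordinates $x_0, \ldots, x_{n+1}$,
and set $o = [1:0:\cdots:0]$.
Choose general linear forms $\ell_{ij}$
and general forms $f_i$ of degree $d$
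in the variables $x_1, \ldots, x_{n+1}$,
where $0 \le i \le r$ and $1 \le j \le r$.
Consider
\begin{align}
  \varphi =
  \begin{pmatrix}
    \ell_{01} & \cdots & \ell_{0r} & f_0 \\
    \vdots & & \vdots & \vdots \\
    \ell_{r1} & \cdots & \ell_{rr} & f_r
  \end{pmatrix}
  \colon
  E = \cO(-1)^{\oplus r} \oplus \cO(-d) \to F = \cO^{\oplus (r+1)}.
\end{align}
In terms of fiber coordinates $[s_1:\cdots:s_r:t]$ on $\bP(E)$
and $[y_0:\cdots:y_r]$ on $\bP(F^\vee)$,
the scheme $X$ is defined by
\begin{align} \label{eq:X}
  \sum_{j=1}^r s_j \ell_{ij} + t f_i = 0 \qquad (0 \le i \le r),
\end{align}
and the scheme $Y$ is defined by
\begin{align} \label{eq:Y}
  \sum_{i=0}^r y_i \ell_{ij} = 0 \quad (1 \le j \le r), \qquad
  \sum_{i=0}^r y_i f_i = 0.
\end{align}

The same matrix defines a morphism $\varphi' \colon E' \to F'$
on $V' = \bP^n$ with coordinates $x_1, \ldots, x_{n+1}$.
The associated schemes $X'$ and $Y'$
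are the zero schemes of general sections of the globally generated bundles
$F' \otimes \cO(1)$ on $\bP(E')$
and $(E')^\vee \otimes \cO(1)$ on $\bP((F')^\vee)$.
They are non-empty since $\det \varphi'$ has a zero,
and smooth of dimension $n-1$ by Bertini's theorem.
Over $V \setminus \{ o \}$,
the schemes $X$ and $Y$ are the pull-backs of $X'$ and $Y'$
along the $\bA^1$-bundle $V \setminus \{ o \} \to V'$,
and hence are smooth of dimension $n$.
Their fibers over $o$ are $\bP^r$, and $r \le 2r-1 \le n$.
It follows that $\dim X = \dim Y = n$,
and Lemma \ref{lm:flop} gives $D^b(X) \simeq D^b(Y)$.
Both schemes are connected,
since they map properly onto the cone $Z$ with connected fibers.

It remains to study the fibers over $o$,
for which we work in the chart $\{ x_0 = 1 \} = \bA^{n+1}$.
We claim that the linear form
\begin{align} \label{eq:nondegenerate}
  \sum_{i,j} y_i s_j \ell_{ij}
\end{align}
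is non-zero for all $(y,s) \in \bP^r \times \bP^{r-1}$.
Indeed, its coefficients are $n+1$ general sections of $\cO(1,1)$
on a variety of dimension $2r-1 \le n$,
so they have no common zero.

The differentials of the equations \eqref{eq:X} at a point $(o, [s:t])$
are the $r+1$ linear forms $\sum_j s_j \ell_{ij}$.
If $s \ne 0$, they are linearly independent by the claim,
and $X$ is smooth at this point.
If $s = 0$, they all vanish,
and the embedding dimension of $X$ is $\dim \bP(E) = n+r+1$.
This proves (1).

The claim also shows that for every $y \in \bP^r$,
the $r$ linear forms $\sum_i y_i \ell_{ij}$ are linearly independent.
Hence the first $r$ equations in \eqref{eq:Y}
define a vector subbundle $N \subset \bA^{n+1} \times \bP^r$
of rank $n+1-r$ over $\bP^r$,
whose total space is smooth of dimension $n+1$.
The last equation defines $Y$ as a hypersurface in $N$.
It is homogeneous of degree $d \ge 2$ along the fibers of $N$,
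and it is not identically zero because $\dim Y = n$.
Thus $Y$ is singular along the whole zero section,
with multiplicity $d$ at a general point.
This proves (2).

Assume $n \ge 2$.
Then $X$ is connected, Cohen--Macaulay, and regular in codimension one,
so it is a normal variety.
The smooth scheme $Y'$ is irreducible,
since it maps properly onto a hypersurface in $\bP^n$ with connected fibers.
Since $r < n$,
the $\bA^1$-bundle $Y \setminus \bP^r$ over $Y'$ is dense in $Y$.
Hence the Cohen--Macaulay scheme $Y$ is integral.
\end{proof}

In particular, neither having isolated singularities
nor having only hypersurface singularities
is a derived invariant in any positive dimension.
The cases $(n,r) = (2,1)$ and $(3,2)$ give a surface and a threefold
which are normal with one singular point
and have non-normal partners.

\begin{corollary} \label{cr:Serre}
For projective schemes of dimension $n$,
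Serre's condition $(R_k)$ is a derived invariant
if and only if $n \le k$,
reducedness is a derived invariant
if and only if $n = 0$,
and normality is a derived invariant
if and only if $n \le 1$.
In all other cases,
there are counterexamples which are local complete intersections.
\end{corollary}

\begin{proof}
In the stated ranges, each of these properties is equivalent to regularity,
which is a derived invariant.
Suppose $n > k \ge 0$.
Take $X$ and $Y$ of dimension $k+1$ from Theorem \ref{th:locus} with $r=1$,
and set $m = n-k-1$.
Lemma \ref{lm:flop} applied to the pull-back of $\varphi$ to $V \times \bP^m$
gives
\begin{align}
  D^b(X \times \bP^m) \simeq D^b(Y \times \bP^m).
\end{align}
The singular locus has codimension $k+1$ in $X \times \bP^m$
and codimension $k$ in $Y \times \bP^m$,
so the former satisfies $(R_k)$ and the latter does not.
Both are Cohen--Macaulay,
so that $(R_0)$ is equivalent to reducedness
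and $(R_1)$ is equivalent to normality for them.
\end{proof}

The smallest example can be written down explicitly.
For
\begin{align}
  \varphi =
  \begin{pmatrix}
    x_1 & x_2^2 \\
    x_2 & -x_1^2
  \end{pmatrix}
\end{align}
on $\bP^2$,
the contraction $\bP(E) \to \bP^3$ given by $[t x_0 : t x_1 : t x_2 : s]$
identifies $X$ with the union
\begin{align}
  \{ s x_1 + x_2^2 = s x_2 - x_1^2 = 0 \} \subset \bP^3
\end{align}
of four concurrent lines.
The partner $Y$ is the non-reduced anticanonical divisor
$2 C + F_1 + F_2 + F_3$ on $\Bl_o \bP^2$,
where $C$ is the exceptional curve
and $F_1$, $F_2$, $F_3$ are distinct fibers of the ruling.
The curve $X$ is reduced and Gorenstein of arithmetic genus one
with trivial dualizing sheaf.
The assertion in \cite{LM14}
that such a curve has no partners other than itself
therefore requires a hypothesis on the partner, such as reducedness.

We now turn to the number of partners.
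The covering involutions of a smooth surface of degree $(2,2,2)$
in $(\bP^1)^3$ are automorphisms,
whereas in higher dimensions they are flops \cite{CO15}.
A triple point turns them into flops already in dimension two.
One can then move the center of a blow-up along an orbit,
as is done with Cremona transformations in \cite{Les15}.

\begin{theorem} \label{th:infinite}
There exist pairwise non-isomorphic normal projective rational surfaces $X_k$
for $k \in \bZ$
such that
\begin{align}
  D^b(X_k) \simeq D^b(X_l)
\end{align}
for all $k, l \in \bZ$.
Each $X_k$ has exactly one singular point,
which is a simple elliptic hypersurface singularity of degree three.
\end{theorem}

\begin{proof}
Let $W \subset (\bP^1)^3$ be the surface of degree $(2,2,2)$
defined in affine coordinates by
\begin{align}
  f = \sum_{\substack{0 \le a, b, c \le 2 \\ a+b+c \ge 3}}
  \lambda_{abc} \, x^a y^b z^c
\end{align}
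with very general coefficients.
The base locus of this linear system
is the union of the three coordinate axes.
The part of $f$ which is linear in $(y,z)$
is $x^2 (\lambda_{210} y + \lambda_{201} z)$,
so $W$ is smooth along the $x$-axis away from the origin $o$,
including the point $x = \infty$.
The same holds for the other axes,
and Bertini's theorem shows that $o$ is the only singular point.
Being a connected hypersurface with an isolated singularity,
$W$ is a normal surface,
and its dualizing sheaf is trivial by adjunction.

The cubic part of $f$ defines a very general plane cubic $D$
through the three coordinate points $e_1$, $e_2$, $e_3$.
Hence $D$ is smooth,
and $e_2 - e_1$ has infinite order in $\Pic^0(D)$;
note that any smooth plane cubic with three non-collinear points on it
can be put in this position.
The blow-up $\Wt = \Bl_o W$ is smooth,
and its exceptional curve is $D$
with normal bundle $\cO_{\bP^2}(-1)|_D$.
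Thus $o$ is a simple elliptic singularity of degree three.
In the coordinates
\begin{align}
  (\xi, \eta, \zeta) = (x^{-1}, y^{-1}, z^{-1}),
\end{align}
the equation of $W$ is a general polynomial of degree three
without the monomials $\xi^3$, $\eta^3$, $\zeta^3$.
It defines a general cubic surface $\Sigma \subset \bP^3$
through three given non-collinear points.
Hence $\Sigma$ is smooth, and $W$ is rational.

The group $\Aut(W)$ is countable.
To see this, it suffices to show
that its identity component $\Aut^0(W)$ is trivial.
The ideal sheaf sequence of $W$ gives $H^1(\cO_W) = 0$,
and shows that the three projections $W \to \bP^1$
are defined by complete linear systems.
It follows that $\Aut^0(W)$ acts trivially on $\Pic(W)$,
and hence acts on each factor $\bP^1$ compatibly with the projection.
Since it fixes $o$,
it acts on each of $\xi$, $\eta$, $\zeta$ by affine transformations.
It therefore embeds into the automorphism group
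of the smooth cubic surface $\Sigma$, which is finite.

Write $f = f_0 + f_1 x + f_2 x^2$,
where $f_0$, $f_1$, $f_2$ are sections of $L = \cO(2,2)$
on $\bP^1 \times \bP^1$ with coordinates $(y,z)$.
The covering involution of the projection $W \to \bP^1 \times \bP^1$
is the birational map
\begin{align} \label{eq:involution}
  \iota_1(x,y,z) = \left( -x - \frac{f_1}{f_2}, \, y, \, z \right).
\end{align}
Let $V$ be the total space of $L$
and $u$ be the tautological section of $L$ on $V$.
Consider
\begin{align}
  \varphi =
  \begin{pmatrix}
    2 f_0 & f_1 + u \\
    f_1 - u & 2 f_2
  \end{pmatrix}
  \colon \cO^{\oplus 2} \to L^{\oplus 2}.
\end{align}
The associated scheme $X \subset V \times \bP^1$ is defined by
\begin{align}
  2 f_0 + (f_1 + u) x = 0, \qquad
  f_1 - u + 2 f_2 x = 0
\end{align}
in the chart $x \ne \infty$,
or equivalently by $u = f_1 + 2 f_2 x$ and $f = 0$.
In the chart $x \ne 0$, one eliminates $u$ using the first equation instead.
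Hence forgetting $u$ gives an isomorphism $X \cong W$.
Transposing $\varphi$ amounts to changing the sign of $u$,
so one also has $Y \cong W$, with $u = -(f_1 + 2 f_2 x)$.
Under these identifications,
the birational map $\pi_Y^{-1} \circ \pi_X$ is $\iota_1$.
The inverse image $W_1 \subset W$ of $Z^\circ$
is the complement of the finitely many lines $\bP^1 \times \{ \mathrm{pt} \}$
contained in $W$.
It does not contain $o$,
and $\iota_1$ restricts to an automorphism of $W_1$.
Exchanging the roles of $x$ and $y$,
we obtain an involution $\iota_2$
of a dense open subset $W_2 \subset W \setminus \{ o \}$.
Lemma \ref{lm:flop} gives
\begin{align} \label{eq:step}
  D^b(\Bl_w W) \simeq D^b(\Bl_{\iota_i(w)} W)
\end{align}
for $i = 1, 2$ and any $w \in W_i$.

We claim that no non-trivial power of the birational map
$g = \iota_1 \iota_2$ is an automorphism of $W$.
The polynomial $f_j$ vanishes to order at least $3-j$ at $y=z=0$.
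If $\bar{f}_j$ denotes its homogeneous part of degree $3-j$,
then $D$ is defined by $\bar{f}_0 + \bar{f}_1 x + \bar{f}_2 x^2$,
and one has $\bar{f}_2 \ne 0$ since $D$ is smooth at $e_1$.
Writing \eqref{eq:involution}
in the coordinates $(x/z, y/z, z)$ on the blow-up,
one sees that the birational involution of $\Wt$ induced by $\iota_1$
is regular at the generic point of $D$,
and acts on $D$ by
\begin{align}
  [x:y:z] \mapsto
  \left[ -x - \bar{f}_1/\bar{f}_2 : y : z \right].
\end{align}
This involution exchanges the two residual points of $D$
on each line through $e_1$.
In other words, it sends $p \in D$
to the point linearly equivalent to $H - e_1 - p$,
where $H$ is the hyperplane class.
Similarly, $\iota_2$ acts on $D$ by $p \mapsto H - e_2 - p$.
Hence $g^k$ acts on $D$ as the translation by $k (e_2 - e_1)$.
On the other hand, an automorphism of $W$ fixes $o$ and lifts to $\Wt$,
so that its restriction to $D$ preserves the normal bundle of $D$.
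A translation preserving a line bundle of degree $-3$
has order dividing three.
Since $e_2 - e_1$ has infinite order, the claim follows.

It follows that the birational maps $g^l$ and $h g^k$ are distinct
for any $h \in \Aut(W)$ and $k \ne l$.
Since $\Aut(W)$ is countable,
one can choose a point $w \in W$
outside a countable union of proper closed subsets
in such a way that
\begin{enumerate}
  \item[(i)] applying $\iota_1$ and $\iota_2$ successively to $w$, in any order,
  never leads out of $W_1 \cap W_2$, and
  \item[(ii)] $g^l(w) \ne h(g^k(w))$
  for all $h \in \Aut(W)$ and all $k \ne l$.
\end{enumerate}
Set
\begin{align}
  X_k = \Bl_{g^k(w)} W.
\end{align}
These surfaces are derived equivalent to each other
by (i) and \eqref{eq:step}.
Since the dualizing sheaf of $W$ is trivial,
the exceptional curve of $X_k \to W$
is the unique effective canonical divisor on $X_k$.
An isomorphism $X_k \to X_l$ therefore identifies the exceptional curves,
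and descends to an automorphism of $W$ sending $g^k(w)$ to $g^l(w)$.
This forces $k = l$ by (ii).
\end{proof}

\begin{remark}
When $d=2$, the singularity of $X$ in Theorem \ref{th:locus}
is the cone over a smooth complete intersection
of $r+1$ quadrics in $\bP^{n+r}$,
and $Y$ is a quadric bundle over $\bP^r$ (cf.~\cite{Kuz08}).
The blow-up of the vertex has discrepancy $n-r-2$,
so $X$ is terminal for $n \ge r+3$.
Thus a variety with one terminal Gorenstein singular point
can have a partner whose singular locus has arbitrarily large dimension.
This contrasts with the affine case,
where the dg singularity category of a Gorenstein ring
determines the dimension of the singular locus \cite{LZ24}.
In all the examples above,
the two partners have the same number of irreducible components.
We do not know whether irreducibility is a derived invariant.
\end{remark}

\end{document}
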